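\documentclass[11pt]{article}
\usepackage[margin=2.35cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\newtheorem{ex}[thm]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}

\title{Five monochromatic cycles partition two-coloured graphs\\ of minimum degree $n/2+o(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
How many monochromatic cycles are needed to partition the vertices of a $2$-edge-coloured graph of order $n$ and minimum degree $(1/2+o(1))n$? A conjecture of Pokrovskiy predicts that four suffice, and Kor\'andi, Lang, Letzter and Pokrovskiy proved an upper bound of $4\cdot 10^7$. We show that, for large $n$, the answer is five.
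\end{abstract}

\section{Introduction}

Many problems in Ramsey theory have a spanning counterpart, in which one seeks to partition the whole vertex set of an edge-coloured graph into few monochromatic pieces. The best known example is Lehel's conjecture that every $2$-coloured complete graph can be partitioned into a red cycle and a blue cycle. Here, and throughout the paper, the empty set, a vertex and an edge count as cycles. The conjecture was proved for large graphs by \L{}uczak, R\"odl and Szemer\'edi \cite{LRS} and by Allen \cite{Allen}, and for all graphs by Bessy and Thomass\'e \cite{BT}. For $r$ colours, Erd\H{o}s, Gy\'arf\'as and Pyber \cite{EGP} showed that the number of cycles needed is bounded in terms of $r$, and Li and Wang \cite{LW} recently showed that it is superlinear in $r$.

Schelp \cite{Schelp} proposed to study Ramsey problems in which the host graph is only assumed to have large minimum degree. In this spirit, Balogh, Bar\'at, Gerbner, Gy\'arf\'as and S\'ark\"ozy \cite{BBGGS} conjectured that two cycles suffice for every $2$-coloured graph on $n$ vertices with minimum degree above $3n/4$, and proved an approximate version of this statement. DeBiasio and Nelsen \cite{DN} obtained a partition when the minimum degree is $(3/4+o(1))n$, and Letzter \cite{Letzter} proved the conjecture for large $n$.

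Pokrovskiy \cite{Pok} conjectured that three cycles suffice down to minimum degree $2n/3$, and that four suffice down to $n/2$. Below $n/2$ no bound is possible, even with one colour. The first part of his conjecture was confirmed for minimum degree $(2/3+o(1))n$ by Allen, B\"ottcher, Lang, Skokan and Stein \cite{ABLSS}. In the second part an error term is unavoidable: Kor\'andi, Lang, Letzter and Pokrovskiy \cite{KLLP} found $2$-coloured graphs of minimum degree $n/2+\Omega(\log n/\log\log n)$ that need an unbounded number of cycles. They also proved that $10^7r^2$ cycles suffice for large $r$-coloured graphs of minimum degree at least $n/2+1200r\log n$. More recently, Di Braccio and Patel \cite{DP} determined how the number of cycles depends on $r$ and on the minimum degree, up to a factor of $O(\log r)$. As far as we know, it has remained open whether four cycles, or any comparably small number, suffice for two colours and minimum degree $(1/2+o(1))n$.

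We solve this problem. The right number of cycles turns out to be five.

\begin{thm}\label{thm:main}
For every $\eta>0$ there is an $n_0$ such that the vertex set of every $2$-edge-coloured graph with $n\ge n_0$ vertices and minimum degree at least $(1/2+\eta)n$ can be partitioned into at most five monochromatic cycles.
\end{thm}

\begin{cor}\label{cor:main}
Let $1/2<c<11/21$ and let $n$ be large. The least $t$ such that every $2$-edge-coloured graph with $n$ vertices and minimum degree at least $cn$ can be partitioned into $t$ monochromatic cycles is $t=5$. This remains true if cycles are replaced by paths, and if $o(n)$ vertices may be left uncovered.
\end{cor}

In particular, the second part of Pokrovskiy's conjecture fails even in its approximate form. The lower bound in the corollary comes from the following graph.

\begin{ex}\label{ex:main}
Let $m\ge s\ge 5$, and take disjoint sets $V_{ij}$, for $i,j\in[3]$, whose sizes are given by the matrix
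\[
\begin{pmatrix}
4m+2s & m & 3m+s\\
m & 4m+2s & 2m\\
2m & 3m+s & m
\end{pmatrix}.
\]
Join any two sets in the same row completely in red, and any two sets in the same column completely in blue. Make $V_{11}$ and $V_{32}$ blue cliques, and make the other seven sets red cliques.
\end{ex}

This graph has $21m+6s$ vertices and minimum degree at least $11m-1$. Its red components are the rows and its blue components are the columns. Given four disjoint monochromatic paths, assign each to a component of its colour that contains it. The set $V_{11}$ spans no red edge and is larger by $s$ than the rest of row $1$. So, if no path is assigned to column $1$, then at least $s-4$ vertices of $V_{11}$ are uncovered. In the same way $V_{32}$, $V_{13}$ and $V_{22}$ call for column $2$, row $1$ and row $2$, respectively. If all four of these components are used, then $V_{33}$ is uncovered. Thus at least $s-4$ vertices are always missed. Enlarging $V_{21}$ does not affect this argument, so we obtain the lower bound for all large $n$ by taking $s$ to be a small constant fraction of $m$.

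\subsection{Organisation of the paper}

We use the connected matching method of \L{}uczak \cite{Luczak}, in the form given to it by Buci\'c, Letzter and Sudakov \cite{BLS} in their work on bipartite Ramsey numbers. Their idea is to prove the statement about matchings only in a clean setting, by studying the covers supplied by K\"onig's theorem. The version with error terms is then deduced from it: one fixes the covers, groups small components into virtual ones, and adds edges which respect this bounded amount of information. (Letzter \cite{Letzter2} later extended this reduction.) This suits our problem well, as our key lemma rests on an uncrossing argument that does not readily tolerate error terms.

Section \ref{sec:exact} contains the clean statement, and is the heart of the paper. In Section \ref{sec:robust} we adapt the reduction from \cite{BLS} to make it robust. In Section \ref{sec:proof} we combine the outcome with the regularity lemma to prove Theorem \ref{thm:main}, and Section \ref{sec:conc} lists some open problems.

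The colours are always red and blue. In Sections \ref{sec:exact} and \ref{sec:robust} an edge may have both colours. A \emph{component} is a connected component of the spanning subgraph formed by one of the colours. A component with no edges is \emph{trivial}, and counts as bipartite. We write $N_H(S)$ for the set of vertices with a neighbour in $S$ in the graph $H$.

\section{Monochromatic connected matchings in weighted graphs}\label{sec:exact}

Throughout this section $F$ is a $2$-coloured graph, possibly with loops, on a finite set $V$. We write $N(v)$ for the neighbourhood of $v$ in $F$. The vertices have non-negative weights $\mu(v)$, which sum to $1$, and we assume that
\begin{equation}\label{eq:deg}
\mu(N(v))>1/2\qquad\text{for every }v\in V.
\end{equation}
In particular, every two vertices have a common neighbour.

Let $\C$ be a family of components, and call all other components \emph{omitted}. Let $H=H(\C)$ be the graph on $V$ formed by the edges of the members of $\C$. Let $U_R$ and $U_B$ be the sets of vertices whose red component, respectively blue component, is omitted, and let $U=U_R\cup U_B$. We say that $\C$ is a \emph{cover} if every vertex lies in one of its members. In this case the omitted components are pairwise disjoint, and we denote the one containing $v\in U$ by $O(v)$.

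A non-empty set $I$ is \emph{tight} for $\C$ if it spans no edge or loop of $H$ and $\mu(N_H(I))\le\mu(I)$. Tight sets take the place of the small covers in \cite{BLS}: if there are none, then $H$ has a perfect fractional matching, which is a union of $|\C|$ monochromatic connected ones.

Each member of $\C$ will give rise to one cycle. We will need $e(\C)$ further cycles for exceptional vertices and $p(\C)$ further cycles to correct parity, where
\[
e(\C)=\begin{cases}
0&\text{if }\mu(U)\le 1/2,\\
1&\text{if }\mu(U)>1/2\text{ and }\mu(U)+\min\{\mu(U_R),\mu(U_B)\}\le 1,\\
2&\text{otherwise,}
\end{cases}
\]
and $p(\C)$ is $1$ if all members of $\C$ are bipartite and $0$ if not. Neither quantity increases when components are added to $\C$. We call $\C$ \emph{good} if it is a cover, $H$ is connected, there is no tight set, and $|\C|+e(\C)+p(\C)\le 5$.

\begin{thm}\label{thm:exact}
Every weighted $2$-coloured graph satisfying \eqref{eq:deg} has a good family of components.
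\end{thm}

We will start from a small cover and add components until no tight set is left. The next observation will be used repeatedly.

\begin{obs}\label{obs}
Let $I$ be tight for a cover $\C$. Then $\mu(N_H(I))\le 1/2$, $I\subseteq U$, and
\begin{equation}\label{eq:tight}
\mu(I)\ge\mu(N_H(I))>1/2-\mu(O(v))\qquad\text{for every }v\in I.
\end{equation}
Moreover, if components are added to $\C$, then every tight set for the new family is a tight set for $\C$ that avoids the added components.
\end{obs}

Indeed, the first bound holds since $I$ and $N_H(I)$ are disjoint. All edges at a vertex outside $U$ lie in $H$, so $I\subseteq U$ by \eqref{eq:deg}. For $v\in I$ we have $N(v)\subseteq N_H(I)\cup O(v)$, which gives \eqref{eq:tight}. For the last statement, note that deleting edges preserves tightness, and apply the inclusion $I\subseteq U$ to the new family.

We have two ways of removing tight sets. The first applies to families with $\mu(U)\le 1/2$, which we call \emph{dominant}.

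\begin{lem}\label{lem:one}
If $\C$ is dominant, then $\C$ is a cover and $H$ is connected. After adding a heaviest omitted component (if there is one), no tight set remains.
\end{lem}

\begin{proof}
Every vertex has a neighbour in $V\setminus U$, every two vertices of $V\setminus U$ have a common neighbour, and all edges meeting $V\setminus U$ lie in $H$. This proves the first statement. Let $O$ be a heaviest omitted component. A tight set avoiding $O$ has weight at most $\mu(U)-\mu(O)\le 1/2-\mu(O)$, contrary to \eqref{eq:tight}.
\end{proof}

The second applies when the omitted components are light. A \emph{minimal} tight set is one that is minimal under inclusion.

\begin{lem}\label{lem:two}
Let $\C$ be a cover such that any one or two omitted components have total weight at most $1/2$. Then we can add at most two components, each meeting a minimal tight set, so that no tight set remains. If some omitted component contains a tight set, then it is among those added.
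\end{lem}

\begin{proof}
It suffices to find at most two omitted components, as in the statement, whose union meets every minimal tight set. Call two minimal tight sets \emph{twins} if an edge of $H$ joins them. We claim that twins $I,J$ satisfy
\begin{equation}\label{eq:twins}
I\subseteq N_H(J),\qquad J\subseteq N_H(I),\qquad \mu(I)=\mu(J).
\end{equation}
To see this, consider the non-empty sets $P=I\cap N_H(J)$ and $Q=J\cap N_H(I)$, where without loss of generality $\mu(P)\le\mu(Q)$. We have $N_H(I\setminus P)\subseteq N_H(I)\setminus Q$, and the latter set has weight at most $\mu(I\setminus P)$. The minimality of $I$ thus forces $P=I$. Now $\mu(Q)\le\mu(N_H(I))\le\mu(P)$, so the same argument gives $Q=J$, and \eqref{eq:twins} follows. We note the following consequence of \eqref{eq:twins}.
\begin{itemize}
\item[$(\dagger)$] If $I,J$ are twins and $L$ is a minimal tight set which is a twin of neither, then $I$, $J$, $L$ and $N_H(L)$ are pairwise disjoint.
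\end{itemize}

Suppose first that an omitted component $O$, of weight $c$, contains a minimal tight set $I_0$. By \eqref{eq:tight},
\[
c\ge\mu(I_0)\ge\mu(N_H(I_0))>1/2-c.
\]
So $c>1/4$, and there is only one such component. All other omitted components have weight at most $1/2-c$. Hence every tight set avoiding $O$ has weight greater than $c$, and in particular is not a twin of $I_0$. If there is no such set, we add only $O$. Otherwise, take a minimal one $I_1$ and a vertex $v\in I_1$, and add $O$ and $O(v)$. Suppose that a minimal tight set $I$ avoids both. If $I$ is a twin of $I_1$, then by $(\dagger)$ the sets $I,I_1,I_0,N_H(I_0)$ are disjoint, and their total weight exceeds $2c+2(1/2-c)=1$. If it is not, then $I,I_0,N(v)$ are disjoint, and their total weight exceeds $c+(1/2-c)+1/2=1$. Both are impossible.

We may now assume that tight sets exist and that each meets at least two omitted components. One of these has weight at most $1/4$, so $\mu(I)\ge\mu(N_H(I))>1/4$ for every tight set $I$.

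If there are twins $I_1,I_2$, choose $v_i\in I_i$ of positive weight and add $O(v_1)$ and $O(v_2)$. By \eqref{eq:twins}, any twin of $I_1$ is a subset of $N_H(I_1)$ of full weight, so it contains $v_2$. Similarly, any twin of $I_2$ contains $v_1$. By $(\dagger)$, a minimal tight set avoiding $v_1$ and $v_2$ would yield four disjoint sets of weight greater than $1/4$, so there is no such set.

Finally, suppose that there are no twins. Choose a minimal tight set $I_0$ for which $\mu(N_H(I_0))$ is least, take $v_1,v_2\in I_0$ with $O(v_1)\ne O(v_2)$, and add these two components. As they are disjoint, $N(v_1)\cap N(v_2)\subseteq N_H(I_0)$. A minimal tight set $I$ avoiding both components contains no neighbour of $v_1$ or $v_2$. Hence, by \eqref{eq:deg},
\[
\mu(I)\le 1-\mu\bigl(N(v_1)\cup N(v_2)\bigr)<\mu\bigl(N(v_1)\cap N(v_2)\bigr)\le\mu(N_H(I_0))\le\mu(N_H(I)),
\]
a contradiction.
\end{proof}

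\begin{proof}[Proof of Theorem \ref{thm:exact}]
By Lemma \ref{lem:one} we may assume that
\begin{equation}\label{eq:star}
\text{there is no dominant family $\C$ with }|\C|+p(\C)\le 4.
\end{equation}

We find a small cover by K\"onig's theorem. This use of the theorem goes back to Gy\'arf\'as (see \cite{Gyarfas}, and \cite{GLS} for graphs of large minimum degree); we refine it so as to keep track of bipartiteness. A non-trivial bipartite component has two \emph{sides}, namely its vertex classes, which are \emph{opposite} to each other. Any other component has one side, its vertex set, which is opposite to itself. Each vertex $v$ lies in one red side and one blue side, and $N(v)$ is contained in the union of their opposites. If four vertices had distinct red sides and distinct blue sides, then the weights of their neighbourhoods would sum to at most $2$, contrary to \eqref{eq:deg}. So, viewing each vertex as an edge between its two sides, K\"onig's theorem shows that
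\begin{equation}\label{eq:sides}
V\text{ is the union of at most three sides.}
\end{equation}
In particular, the least size $\tau$ of a cover is at most $3$. We distinguish four cases.

\medskip\noindent\textbf{Case 1: $\tau=1$.}
Say a red component $R$ spans $V$. By \eqref{eq:star}, any one or two blue components have total weight less than $1/2$. Apply Lemma \ref{lem:two} to $\{R\}$. The resulting family has at most three members, and $e\le 1$ because $U_R=\emptyset$. So it is good.

\medskip\noindent\textbf{Case 2: $\tau=2$, and a red component $R$ and a blue component $B$ form a cover.}
Let $\C=\{R,B\}$, $X=U_B=V\setminus B$ and $Y=U_R=V\setminus R$. The sets $X$ and $Y$ are non-empty and no edge joins them. So all common neighbours of a vertex of $X$ and a vertex of $Y$ lie in $R\cap B$. In particular, $R$ and $B$ are non-trivial and $H$ is connected.

\begin{claim}
At least one of $R$ and $B$ is not bipartite.
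\end{claim}

\begin{proof}
Suppose that both are. Let $P,Q$ be the sides of $R$, with $\mu(P)\ge\mu(Q)$. If $X\subseteq Q$, then $P\subseteq R\cap B$, and any $x\in X$ has $N(x)\subseteq P\cup O(x)$. This makes $\{R,B,O(x)\}$ dominant, contrary to \eqref{eq:star}. So there is a vertex $x\in X\cap P$. Its blue neighbourhood has weight greater than $1/2-\mu(Q)\ge\mu(Y)/2$, and so $\mu(O(x))>\mu(Y)/2$. Let $x'$ be a blue neighbour of $x$. The red neighbourhoods of $x$ and $x'$ have weight at most $\mu(Q)$ and $\mu(P)$, respectively. If $O(x)$ is bipartite, then their blue neighbourhoods are disjoint, and so $\mu(X)\ge\mu(O(x))>1-\mu(R)=\mu(Y)$.

By symmetry, there is a vertex $y\in Y$ such that $\mu(O(y))>\mu(X)/2$, and $O(y)$ can be bipartite only if $\mu(Y)>\mu(X)$. Hence $\{R,B,O(x),O(y)\}$ has a non-bipartite member. Its omitted components have total weight less than $(\mu(X)+\mu(Y))/2\le 1/2$, contrary to \eqref{eq:star}.
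\end{proof}

Thus $p(\C)=0$, and by \eqref{eq:star} we cannot make $\C$ dominant by adding at most two components. In particular, Lemma \ref{lem:two} applies. It also follows that no tight set $I$ contains both a vertex $x\in X$ and a vertex $y\in Y$. Indeed, we would have $N(x)\cup N(y)\subseteq N_H(I)\cup O(x)\cup O(y)$ and $N(x)\cap N(y)\subseteq V\setminus U$, whence
\[
1<1/2+\mu(O(x))+\mu(O(y))+1-\mu(U),
\]
and adding $O(x)$ and $O(y)$ would make $\C$ dominant.

Let $h=\min\{\mu(X),\mu(Y)\}$. If a tight set $I$ lies in $X$, then $I\cup N_H(I)\subseteq R$, and so $\mu(N_H(I))\le(1-h)/2$. The same bound holds if $I\subseteq Y$. By \eqref{eq:tight}, every component added in Lemma \ref{lem:two} has weight greater than $h/2$. If two are added, then the new set $U$ has weight at most $1-h$, so $e\le 1$ and the new family is good. If at most one is added, then the new family is good because $e\le 2$.

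\medskip\noindent\textbf{Case 3: $\tau=2$, and two components of the same colour form a cover.}
Say $\C=\{R_1,R_2\}$, where $R_1,R_2$ are red and $\mu(R_2)\le 1/2$. By \eqref{eq:star}, all blue components have weight less than $1/2$. In particular, $R_1$ and $R_2$ are non-trivial.

\begin{claim}\label{cl:odd}
Suppose that $R_i$ is bipartite, with sides $P_i,Q_i$ where $\mu(P_i)\ge\mu(Q_i)$, for $i=1,2$. Then all blue components meeting $P_2$ have weight greater than $1/4$, and one of them is not bipartite.
\end{claim}

\begin{proof}
Each $v\in P_2$ has a blue neighbourhood of weight greater than $1/2-\mu(Q_2)\ge 1/4$, which gives the first statement. Suppose that the second fails. Let $S_v$ be the blue side of $v\in P_2$, and let $T_v$ be its opposite. Then $\mu(T_v)>1/2-\mu(Q_2)$, and so $\mu(S_v)<\mu(Q_2)$. A vertex of $T_v\cap P_i$ would have a neighbourhood of weight less than $\mu(Q_i)+\mu(Q_2)\le 1/2$. Hence $T_v\subseteq Q_1\cup Q_2$. This set has weight at most $1/2$ and distinct blue sides are disjoint, so all the $T_v$ coincide. Then all the $S_v$ coincide and contain $P_2$, which contradicts $\mu(S_v)<\mu(Q_2)$.
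\end{proof}

Suppose that the two heaviest blue components have total weight at least $1/2$. Add them to $\C$, making it dominant, and apply Lemma \ref{lem:one}. The resulting family contains every blue component of weight greater than $1/4$, so it has $p=0$ by Claim \ref{cl:odd}, and it is good.

Otherwise Lemma \ref{lem:two} applies to $\C$; let $\C'$ be the resulting family. We have $e(\C')\le 1$, as $U_R=\emptyset$. We also have $p(\C')=0$. Indeed, at most one blue component has weight greater than $1/4$. So, if $R_1$ and $R_2$ are bipartite, then by Claim \ref{cl:odd} the tight set $P_2$ lies in a non-bipartite blue component, and this component was added.

It remains to ensure connectivity. Let $K$ be any blue component meeting $R_2$. By \eqref{eq:deg}, $K$ also meets $R_1$, and $\mu(K)>1/2-\mu(R_2)$. So $\C'\cup\{K\}$ is good if it has at most four members. We may therefore assume that $\C'$ has two blue members, both contained in $R_1$. A minimal tight set for $\C$ lies in $R_1$ or in $R_2$, and if it lies in $R_1$ then its neighbourhood in $H(\C)$ has weight at most $\mu(R_1)/2$. By \eqref{eq:tight}, both blue members of $\C'$ have weight greater than $\mu(R_2)/2$. Together with $K$ they have weight greater than $1/2$. Hence $\C'\cup\{K\}$ has $e=0$, and is good.

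\medskip\noindent\textbf{Case 4: $\tau=3$.}
We first deal with covers that use both colours.

\begin{claim}\label{cl:mixed}
If red components $R_1,R_2$ and a blue component $B$ form a cover, then all three are bipartite.
\end{claim}

\begin{proof}
Let $W=V\setminus(R_1\cup R_2)$ and $X=V\setminus B$. As $\tau=3$, the set $W$ is non-empty and there are vertices $v_i\in X\cap R_i$ for $i=1,2$. No edge joins $W$ to $X$, so $\mu(X)<1/2$, and a common neighbour of $v_1$ and $v_2$ lies in $R_1\cup R_2$. It follows that some blue component $O\subseteq X$ meets both $R_1$ and $R_2$. By \eqref{eq:deg},
\[
1<\mu(R_1\cup O)+\mu(R_2\cup O)=1-\mu(W)+\mu(O).
\]
So $\mu(W)+\mu(X\setminus O)<1/2$, which means that $\{R_1,R_2,B,O\}$ is dominant. The claim follows from \eqref{eq:star}.
\end{proof}

The sides in \eqref{eq:sides} belong to three distinct components, and we may assume that at least two of these, $R_1$ and $R_2$, are red. Suppose that the third is a blue component $B$. The set $X=V\setminus B$ meets both $R_1$ and $R_2$ and is not a single blue component, since $\tau=3$. So there are vertices $v_i\in X\cap R_i$ in distinct blue components. The vertex $v_i$ lies in the chosen side of $R_i$. As $R_i$ is bipartite, the red neighbours of $v_i$ lie outside this side, and thus in $R_i\cap B$. Its blue neighbours lie in its own blue component. Hence $v_1$ and $v_2$ have no common neighbour, a contradiction.

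So all three sides are red. As they cover $V$, they are entire components $R_1,R_2,R_3$, each of which is trivial or non-bipartite. Suppose that one of them lies inside a blue component. Then the other two are trivial, by Claim \ref{cl:mixed}, so each $R_i$ lies inside a blue component. These blue components have weight greater than $1/2$, by \eqref{eq:deg}, so they coincide, contrary to $\tau=3$. Hence each $R_i$ meets at least two blue components, and is therefore non-bipartite.

We next show that all components have weight strictly between $1/4$ and $1/2$. If $B,B'$ are distinct blue components meeting $R_3$, then $\mu((B\cup B')\setminus R_3)>1-2\mu(R_3)$. The family $\{R_1,R_2,B,B'\}$ is not dominant, by \eqref{eq:star}, so $\mu(R_3)>1/4$. The same holds for $R_1$ and $R_2$, which gives both bounds for red. Now let $B$ be any blue component. As $\{R_1,R_2,R_3,B\}$ is not dominant, $\mu(B)<1/2$. We have $\mu(R_i\cup B)>1/2$ whenever $B$ meets $R_i$, so $B$ meets at least two red components. If it meets exactly two, say $R_1$ and $R_2$, then summing these inequalities gives $\mu(B)>\mu(R_3)>1/4$. If it meets all three, we get $1+2\mu(B)>3/2$, and again $\mu(B)>1/4$.

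Thus there are exactly three components of each colour. For each component $C$, the family of the other five is dominant and has $p=0$. Unless one of these six families is good, each has a minimal tight set $I_C\subseteq C$. Let $N_C$ be the neighbourhood of $I_C$ in the colour other than that of $C$. By minimality, $I_C\cup N_C$ lies in a single component of that colour, so $\mu(N_C)<1/4$. On the other hand, \eqref{eq:tight} gives
\[
\sum_C\mu(I_C)>\sum_C\bigl(1/2-\mu(C)\bigr)=3-2=1.
\]
So some vertex $v$ lies in two of these sets, necessarily $I_R$ and $I_B$ with $R$ red and $B$ blue. Then $N(v)\subseteq N_R\cup N_B$, contrary to \eqref{eq:deg}. This completes the proof.
\end{proof}

\section{Robust monochromatic connected matchings}\label{sec:robust}

In the reduced graph we need independent sets to expand by a linear amount, with a constant that does not depend on the number of clusters. We deduce this from Theorem \ref{thm:exact}, using virtual components and types as in \cite{BLS}. The notation $H,U,U_R,U_B,p$ keeps its meaning.

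\begin{thm}\label{thm:robust}
For every $\eta>0$ there is a $\nu\in(0,1)$ such that the following holds. Let $\Gamma$ be a $2$-coloured graph with $k\ge 1/\nu$ vertices and minimum degree at least $(1/2+\eta)k$. Then there are a family $\C$ of non-trivial components and an $e\in\{0,1,2\}$, with $|\C|+e+p(\C)\le 5$, such that
\begin{itemize}
\item[\rm(R1)] $\C$ is a cover and $H$ is connected;
\item[\rm(R2)] $|N_H(I)|\ge|I|+\nu k$ for every non-empty independent set $I$ of $H$;
\item[\rm(R3)] if $e=0$ then $|U|\le(1/2+\eta)k$, and if $e=1$ then $|U|+\min\{|U_R|,|U_B|\}\le(1+\eta)k$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose that for every large $j$ there is a counterexample $\Gamma_j$ for $\nu=1/j$, on $k=k_j\ge j$ vertices. Let $\theta=\eta/30$. Call a component of $\Gamma_j$ \emph{large} if it has at least $\theta k$ vertices, and \emph{small} otherwise. In each colour, group the small components into \emph{virtual components} of order less than $2\theta k$, at most one of which has order less than $\theta k$. Number the large and virtual components; there are at most $1/\theta+1$ of them in each colour. Erase the colour of each small component from its edges, and delete edges that are left with no colour. Every degree drops by at most $2\theta k$.

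For each family $\C$ of large components that violates (R2), fix a violating set $I_\C$ and let $N_\C=N_{H(\C)}(I_\C)$. The \emph{type} of a vertex records its large or virtual component in each colour, its side in each large bipartite component containing it, and which of the sets $I_\C$ and $N_\C$ contain it. The number of possible types is bounded in terms of $\eta$.

We now fill in all edges that are consistent with the types. Formally, let $F$ be the graph whose vertices are the types that occur, where two types, possibly equal, are joined in a given colour if some edge of this colour joins vertices of these types. Passing to a subsequence, we may assume that $F$ does not depend on $j$, and that the proportion of vertices of each type $t$ tends to a limit $\mu(t)\ge 0$. We keep the types of weight zero. Every neighbourhood in $F$ has weight at least $1/2+\eta-2\theta>1/2$, so Theorem \ref{thm:exact} gives a good family $\C_0$ in $F$. Put $e=e(\C_0)$.

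The non-trivial components of $F$ correspond exactly to the large components of $\Gamma_j$. Since types record sides, a component which is not bipartite in $F$ is not bipartite in $\Gamma_j$. A trivial component of $F$ comes from a subset of a virtual component, so it has weight at most $2\theta$.

Let $\C$ consist of the non-trivial members of $\C_0$. Then $H(\C)=H(\C_0)$, and this graph has no isolated vertex, as such a vertex would form a tight set. So, viewed in $\Gamma_j$, the family $\C$ satisfies (R1) and $|\C|+e+p(\C)\le 5$. Dropping the trivial members raises $\mu(U_R)+\mu(U_B)$ by at most $10\theta=\eta/3$, so (R3) holds for large $j$. Therefore $\C$ violates (R2), and $I_\C$ is defined.

Both $I_\C$ and $N_\C$ are unions of types. The types in $I_\C$ span no edge or loop of $H(\C_0)$, and their neighbours in this graph are the types in $N_\C$. Since $|N_\C|<|I_\C|+k/j$, they form a tight set for $\C_0$, a contradiction.
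\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first collect the tools we need, and then build the cycles. The techniques in this section are known. In particular, we link exceptional vertices through common neighbours as in \cite{EGP}, and balance the clusters by a weighted matching as in \cite{KLLP}.

\subsection{Regularity lemma preliminaries}

A pair $(A,B)$ of disjoint vertex sets is \emph{$\eps$-regular} if its edge density differs by less than $\eps$ from that of any pair $(A',B')$ with $A'\subseteq A$, $B'\subseteq B$, $|A'|\ge\eps|A|$ and $|B'|\ge\eps|B|$. We use the two-colour degree form of Szemer\'edi's regularity lemma (see \cite{KS}).

\begin{lem}\label{lem:reg}
For all $\eps>0$ and $k_0$ there is a $K$ such that the following holds for every $d\in(0,1)$ and every $2$-coloured graph $G$ on $n\ge K$ vertices. There are a partition $V_0,\dots,V_k$ of $V(G)$, with $k_0\le k\le K$, $|V_0|\le\eps n$ and $|V_1|=\dots=|V_k|$, and a spanning subgraph $G'$ in which every vertex has lost at most $(2d+\eps)n$ edges, such that in $G'$ the clusters $V_1,\dots,V_k$ are independent and every pair of clusters is, in each colour, $\eps$-regular with density $0$ or at least $d$.
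\end{lem}

The \emph{reduced graph} $\Gamma$ has vertex set $[k]$, and $ij$ receives each colour in which $(V_i,V_j)$ has density at least $d$ in $G'$. If $\delta(G)\ge cn$, then $\delta(\Gamma)\ge(c-2d-2\eps)k$. We also need the following standard case of the blow-up lemma \cite{KSS}.

\begin{lem}\label{lem:blow}
For every $\rho>0$ there are $\eps>0$ and $m_0$ such that the following holds. If $(A,B)$ is an $\eps$-regular pair with $|A|=|B|\ge m_0$ and minimum degree at least $\rho|A|$, then any $x\in A$ and $y\in B$ are the ends of a Hamilton path of this pair.
\end{lem}

The last lemma turns (R2) into matchings. We write $b(S)=\sum_{i\in S}b_i$.

\begin{lem}\label{lem:match}
Let $H$ be a connected graph on $[k]$ that satisfies {\rm(R2)}, where $0<\nu<1$.
\begin{itemize}
\item[\rm(a)] There is a permutation $\pi$ of $[k]$ such that $i\pi(i)\in E(H)$ for all $i$.
\item[\rm(b)] Let $t\ge 4k^4/\nu$, and let $b_1,\dots,b_k\in[(1-\nu/4)t,\,t]$ be integers with an even sum. Then the edges of $H$ can be given non-negative integer weights so that the weights at each vertex $i$ sum to $b_i$.
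\end{itemize}
\end{lem}

\begin{proof}
For any $S\subseteq[k]$, the set $I=S\setminus N_H(S)$ is independent and $N_H(I)\subseteq N_H(S)\setminus S$. Hence $|N_H(S)|\ge|S|$, and (a) follows from Hall's theorem.

For (b), let $b'_i=b_i-k^3\deg_H(i)\ge(1-\nu/2)t$. With $S$ and $I$ as above,
\[
b'(N_H(S))-b'(S)\ge b'(N_H(I))-b'(I)\ge(1-\nu/2)(1+\nu)t|I|-t|I|\ge 0.
\]
By Hall's theorem again, there is a non-negative matrix $(f_{ij})$, supported on the edges of $H$, whose $i$th row and $i$th column both sum to $b'_i$. Give the edge $ij$ weight $k^3+\lfloor(f_{ij}+f_{ji})/2\rfloor$. Each vertex $i$ now falls short of $b_i$ by an integer between $0$ and $k$, and the total shortfall is even. Split it into at most $k^2/2$ pairs of units. By (R2), $H$ is not bipartite, so any two vertices, equal or not, are joined by a walk of odd length less than $2k$. For each pair, add $+1,-1,\dots,+1$ to the weights along such a walk. This removes the shortfall and changes each weight by at most $k^3$.
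\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Rescaling $\eta$, we assume that $G$ has minimum degree at least $(1/2+4\eta)n$. Let $\nu$ be given by Theorem \ref{thm:robust}, let $q=\lceil10/\eta\rceil$, and choose constants
\[
1/n\ll\eps\ll\sigma\ll d\ll\eta,\nu.
\]
Apply Lemma \ref{lem:reg} with $k_0=\lceil1/\nu\rceil$. The reduced graph $\Gamma$ has minimum degree at least $(1/2+\eta)k$, so Theorem \ref{thm:robust} gives $\C$ and $e$. We will partition $G$ into at most $|\C|+e+p(\C)$ monochromatic cycles.

\medskip\noindent\textbf{Preparing the clusters.}
Split each cluster $V_i$ into equal halves $V_i^+$ and $V_i^-$, moving one vertex to $V_0$ if necessary. Accordingly, replace each vertex of $\Gamma$ by two non-adjacent copies. The members of $\C$ are non-trivial, so they stay connected, and (R1)--(R3) and $p(\C)$ are unaffected. With $\pi$ as in Lemma \ref{lem:match}(a), the pairs $(V_i^+,V_{\pi(i)}^-)$ form a perfect matching $M$ of the new graph $H$. From now on all notation refers to the new clusters; in particular, $k$ is even. Assign each edge of $H$ to one member of $\C$ containing it.

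For $ij\in M$ we consider the pair $(V_i,V_j)$ in the colour of the member to which $ij$ is assigned. Move the vertices with fewer than $3d|V_i|/4$ neighbours in this pair to $V_0$, along with further vertices so that all clusters have the same size $m$. Now $|V_0|\le 5\eps n$, every edge of every $C\in\C$ corresponds to a $5\eps$-regular pair of density at least $d/2$ in the colour of $C$, and the pairs of $M$ have minimum degree at least $dm/2$.

Let $t=\lfloor\sigma m\rfloor$ and \emph{reserve} $t$ random vertices in each cluster. By Chernoff's bound we may assume that, in every pair of $M$, each vertex has at least $\sigma dm/4$ reserved neighbours. A vertex of a cluster is \emph{available} if it is not reserved and has not yet been used.

\medskip\noindent\textbf{The exceptional vertices.}
For $z\in V_0$ and $C\in\C$, let $N_C(z)$ be the set of vertices in the clusters of $C$ that are joined to $z$ in the colour of $C$. If $|N_C(z)|\ge\eta n/5$ for some $C$, assign $z$ to one such $C$. Otherwise call $z$ \emph{bad}.

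Let $W_R$ and $W_B$ be the unions of the clusters in $U_R$ and $U_B$; these are disjoint sets. The number of red edges from a bad vertex to $W_R$, plus the number of blue edges from it to $W_B$, is at least $\delta(G)-|V_0|-\eta n\ge(1/2+2\eta)n$. So a bad vertex has at least $|W_R|/2+\eta n$ red neighbours in $W_R$, or at least $|W_B|/2+\eta n$ blue neighbours in $W_B$. If $e=0$, then by (R3) there are no bad vertices. If $e=1$ and, say, $|W_R|\le|W_B|$, then (R3) gives $2|W_R|+|W_B|\le(1+\eta)n$, so every bad vertex satisfies the second alternative. In all cases the bad vertices split into at most $e$ classes, each with a colour in which any two of its vertices have at least $2\eta n$ common neighbours in the clusters. Order each class cyclically.

By inclusion--exclusion, among any $q$ vertices assigned to $C$ there are two, $z$ and $z'$, with $|N_C(z)\cap N_C(z')|\ge n/q^2$. Partition the vertices assigned to $C$ into as few sequences as possible in which consecutive vertices have this property. There are fewer than $q$ sequences, since otherwise two could be joined at their first vertices.

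Between every two consecutive vertices of a class or a sequence we now insert an available common neighbour of the relevant colour; a class with one vertex is left as it is. We do this greedily, avoiding clusters from which at least $\sqrt\eps m$ vertices have already been taken. At most $|V_0|$ vertices are inserted, so at most $(5\sqrt\eps+5\eps+\sigma)n<n/q^2$ vertices are ever forbidden, and the process succeeds. The bad vertices now lie on at most $e$ monochromatic cycles, and those assigned to $C$ lie on fewer than $q$ paths in the colour of $C$.

Each end of a path of $C$ has at least $dm/4$ neighbours, in the colour of $C$, in some cluster of $C$; call this cluster its \emph{anchor}. If $C$ has no paths, we give it one, consisting of a single available vertex that has an anchor. Such a vertex exists by regularity.

\medskip\noindent\textbf{Balancing.}
For each $C\in\C$, order its paths cyclically. Choose a walk in $C$, of positive length, from the anchor of the last vertex of each path to the anchor of the first vertex of the next. We require that one of these walks traverses every edge of $C$, and that all lengths are bounded in terms of $k$. Let $a_i$ be the number of vertices of $V_i$ used so far, plus the total number of visits of the walks to $i$.

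We can arrange that $\sum_i a_i$ is even. Indeed, if $p(\C)=0$ then we are free to choose the parity of a walk in a non-bipartite member of $\C$. If $p(\C)=1$ then we may use one available vertex as a cycle on its own.

Since $a_i\le 2\sqrt\eps m\le\nu t/4$ and $k$ is even, Lemma \ref{lem:match}(b) applies with $b_i=t-a_i$. Let $\omega$ be the resulting weighting. For each edge $ij$ of $H$, take a walk that traverses it in the member of $\C$ to which it is assigned, and extend this walk by going back and forth along $ij$ a further $\omega(ij)$ times. Now, for every $i$, the used vertices of $V_i$ and the visits to $i$ number exactly $t$ in total.

\medskip\noindent\textbf{Completing the cycles.}
We turn the walks into paths of $G$, one at a time and in the appropriate colour. Suppose that the walk $i_1\dots i_\ell$ is to connect $z$ to $z'$. Let $X_1$ and $X_\ell$ be the neighbourhoods of $z$ and $z'$ in their anchors, and let $X_h=V_{i_h}$ for $1<h<\ell$. At most $2t$ vertices of a cluster are ever unavailable, so each $X_h$ always has at least $dm/8$ available vertices. For $h=1,\dots,\ell$, choose an available $x_h\in X_h$ which is adjacent to $x_{h-1}$ (if $h>1$) and has at least $d^2m/32$ available neighbours in $X_{h+1}$ (if $h<\ell$). This is possible since, by regularity, the last condition excludes at most $5\eps m<d^2m/32$ vertices.

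We obtain one monochromatic cycle for each $C\in\C$. All the cycles constructed so far are disjoint, and together they cover $V_0$ and exactly $t$ vertices of each cluster. For each $ij\in M$, the cycle of the member to which $ij$ is assigned has an edge $xy$ with $x\in V_i$ and $y\in V_j$. Together with $x$ and $y$, the unused vertices of $V_i$ and $V_j$ form a balanced $10\eps$-regular pair. It contains the reserved vertices, so its minimum degree is at least $\sigma dm/4$. By Lemma \ref{lem:blow}, we can replace $xy$ by a Hamilton path of this pair. After doing so for all edges of $M$, we have a partition of $V(G)$ into at most $|\C|+e+p(\C)\le 5$ monochromatic cycles.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conc}

Let $\delta_t$ be the infimum of those $c$ for which every large $2$-coloured graph of order $n$ and minimum degree at least $cn$ can be partitioned into $t$ monochromatic cycles. It is known that $\delta_2=3/4$ \cite{BBGGS,DN} and $\delta_3=2/3$ \cite{ABLSS,Pok}, and Theorem \ref{thm:main} shows that $\delta_t=1/2$ for all $t\ge 5$. This leaves only $\delta_4$.

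Example \ref{ex:main} gives $\delta_4\ge 11/21$, and two special vertices improve this to $\delta_4\ge 7/13$. Take red rows and blue columns as before, now with sizes
\[
\begin{pmatrix}
2m+5&m&2m\\
m&2m+5&m\\
m&2m&m
\end{pmatrix}.
\]
Make $V_{22}$ a blue clique and the other sets red cliques. Add a vertex $z$ joined in red to rows $2$ and $3$, and a vertex $z'$ joined in blue to columns $1$ and $3$. The graph has $13m+12$ vertices and minimum degree at least $7m-1$. A red cycle still meets only one row, and a blue cycle only one column. So, for large $m$, a partition into four cycles has a red cycle in every row or a blue cycle in every column. In the latter case the fourth cycle must contain $z$, and then $V_{11}$ is not covered. The former case fails in the same way, because of $z'$ and $V_{22}$. We do not know whether $\delta_4=7/13$.

It would also be interesting to know how far the error term in Theorem \ref{thm:main} can be reduced. In view of \cite{KLLP}, it is natural to ask whether minimum degree $n/2+C\log n$, for a large constant $C$, already guarantees a partition into five monochromatic cycles.

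\end{document}
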